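\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calI}{\mathcal{I}}
\newcommand{\calN}{\mathcal{N}}
\newcommand{\TV}{d_{\mathrm{TV}}}
\newcommand{\Ot}{\widetilde{\mathcal O}}

\title{Uniformly accurate stabilized integrator of weak order one\\ for nonlinear stiff Brownian dynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Stabilized integrators take large steps on stiff stochastic differential equations at a cost that grows like the square root of the stiffness $L$. For nonlinear problems, however, a stable large step need not be accurate. We prove that for Brownian dynamics with any potential whose Hessian is bounded from below, the two-stage scheme known as the proximal sampler has strong order $1/2$ and weak order one, with explicit constants that do not depend on $L$. No separation of scales, structure of the fast variables, or bound on higher derivatives is assumed. If the potential is convex and the initial law has relative entropy $\calE$, then $N$ steps on a Chebyshev grid give a total variation error of at most $\sqrt{\calE}/N$ in every dimension $d$. On any grid with steps at most $h$, the mean-square error is at most $\pi^2(d/2+\calE)h$ at all grid times. Combined with an accelerated sampler for the second stage, the scheme simulates convex Brownian dynamics from a warm start up to time $T$ and accuracy $\varepsilon\ge 1/(LT)$ with $\Ot(d^{1/4}\sqrt{LT/\varepsilon})$ gradient evaluations. The proofs rest on an exact representation of the error by backward martingales.
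\end{abstract}

\section{Introduction}

The subject of this paper is the time integration of Brownian (overdamped Langevin) dynamics,
\begin{equation}\label{eq:sde}
dX(t)=-\nabla V(X(t))\,dt+\sqrt2\,dW(t),\qquad X(0)\sim\mu_0,
\end{equation}
where $W$ is a standard Wiener process in $\R^d$, independent of $X(0)$. Our standing assumption is that
\begin{equation}\label{eq:ass}
V\in C^1(\R^d),\qquad V+\tfrac K2|\cdot|^2\ \text{ is convex for some }K\ge0,\qquad \int_{\R^d}e^{-V}dx=1 .
\end{equation}
The Gibbs density $\rho_\infty=e^{-V}$ is then invariant. The constant $K$ measures only the lack of convexity. The stiffness is the Lipschitz constant $L$ of $\nabla V$, which \eqref{eq:ass} does not restrict and which may be infinite.

The Euler--Maruyama method needs a stepsize $h\lesssim1/L$, and hence about $LT$ gradient evaluations to reach time $T$. Drift-implicit methods and stochastic Chebyshev methods \cite{AbL08} remove this restriction. The SK-ROCK method of Abdulle, Almuslimani and Vilmart \cite{AAV18} attains the optimal mean-square stability length $2s^2$ with $s$ stages, so that a step costs about $\sqrt{hL/2}$ evaluations. Its stability analysis is linear, and the constants in its convergence theorem depend on $L$. Error bounds for $hL\gg1$ are known when the stiff part is linear \cite{ABV23}. This leaves open the question that motivates such methods: \emph{can a nonlinear stiff equation be integrated accurately with a stepsize independent of $L$, at a cost proportional to $\sqrt L$?}

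Without noise, the implicit Euler method for a convex gradient flow has order one with a constant independent of $L$ \cite{NSV00}. The same holds for the variational scheme in Wasserstein space \cite{AGS08}, but that scheme evolves densities and not trajectories. With noise, Li, Abdulle and E \cite{LAE08} showed that implicit methods in general converge to the wrong slow dynamics, because they misrepresent the fluctuations of the fast variables. Known remedies use additional structure: a given splitting into slow and fast variables \cite{ELV05}, a stiff force that can be switched off \cite{TOM10}, or a penalty around a smooth manifold \cite{Lau22}. For non-smooth convex potentials, the implicit Euler method has strong order $1/4$ under growth conditions on the subgradient \cite{EKKL22}.

More is known if only the invariant measure is sought. A postprocessed SK-ROCK method has order two for $\rho_\infty$ \cite{AAV18}, and SK-ROCK samples Gaussian targets at a cost proportional to the square root of the condition number \cite{PVZ20}. This rate has recently been obtained for general strongly log-concave targets \cite{CCLZ26,YGC26}. These samplers use a different dynamics and do not approximate \eqref{eq:sde} at finite times.

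We answer the above question positively under \eqref{eq:ass}. The scheme adds half of the noise explicitly, and then replaces the minimization in the implicit Euler method by a draw from the corresponding Gibbs law. It preserves $\rho_\infty$ exactly. Let
$$
\calE=\int \log\frac{d\mu_0}{d\rho_\infty}\,d\mu_0,\qquad
\calI=\int\Big|\nabla\log\frac{d\mu_0}{d\rho_\infty}\Big|^2d\mu_0
$$
be the relative entropy and Fisher information of the initial law. For every convex potential, our main estimates read
\begin{equation}\label{eq:main}
\E|X_n-X(t_n)|^2\le\pi^2\Big(\frac d2+\calE\Big)h,\qquad
\TV\big(X_N,X(T)\big)\le\frac{\sqrt{\calE}}N .
\end{equation}
The first holds on any grid and the second on a Chebyshev grid with $N$ steps. Here $\TV$ is the total variation distance between laws, with values in $[0,1]$. For $K>0$ the second bound is multiplied by $1+16KT$, so it stays of size $Kh\sqrt\calE$ on arbitrarily long intervals. Each step is a strongly log-concave sampling problem with condition number about $1+hL$, and this yields the square-root cost. To our knowledge, these are the first error bounds for a trajectory-based integrator that are uniform over all convex potentials.

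The scheme itself is not new. It is the proximal sampler of \cite{TP18,LST21}, which has been analysed as a method for reaching equilibrium. Its description by forward and backward heat flows is due to \cite{CCSW22}, its Fisher information dissipation was studied in \cite{Wib25}, and its formal small-step limit is known to be \eqref{eq:sde}. Our contribution is the error analysis. We interpolate between the equation and the scheme, and show that the derivative along the interpolation is exactly a martingale in reversed time (Lemma~\ref{lem:key}). The argument draws on the forward--backward decomposition of Lyons and Zheng \cite{LZ88}, and its corrector is the velocity field of the heat flow map of Kim and Milman \cite{KM12}. The results are restricted to additive noise and to stiff terms that are gradients. They are not statements about SK-ROCK itself: our implementation uses only gradient evaluations, but it is not a Runge--Kutta method.

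Section~\ref{sec:method} defines the scheme and writes it in continuous time. Sections~\ref{sec:strong} and~\ref{sec:weak} contain the mean-square and the weak error analysis, including non-gradient perturbations and deterministic initial values. Section~\ref{sec:cost} bounds the cost, and Section~\ref{sec:examples} gives examples.

\section{Stabilization by conditional sampling}\label{sec:method}

We first recall why stability is not enough. The drift-implicit Euler method is
\begin{equation}\label{eq:imp}
X_{n+1}=\operatorname*{arg\,min}_x\Big\{V(x)+\frac{1}{2h}\big|x-X_n-\sqrt2\,\Delta W_n\big|^2\Big\}.
\end{equation}
Take $d=2$ and $V(x)=U(x_1,\omega x_2)$ up to a constant, with $U$ smooth and strongly convex. As $\omega\to\infty$ with $h$ fixed, the quadratic term in \eqref{eq:imp} no longer depends on $z=\omega x_2$. The first component therefore tends to the implicit Euler approximation for the potential $\min_zU(x_1,z)$. The exact solution, however, preserves a marginal with potential $-\log\int e^{-U(x_1,z)}dz$. These two potentials have different gradients in general, so \eqref{eq:imp} does not converge uniformly in $\omega$.

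To keep the missing entropic force, we sample where \eqref{eq:imp} minimizes. For $H>0$ define
$$
p_H=\rho_\infty*\calN(0,HI_d),\qquad V_H=-\log p_H,\qquad
\rho_H(x\,|\,y)\propto\exp\Big(-V(x)-\frac{|x-y|^2}{2H}\Big),
$$
where $\rho_H(\cdot\,|\,y)$ is a probability density, and put $V_0=V$. Fix a grid $0=t_0<\dots<t_N=T$ with steps $h_n=t_{n+1}-t_n$. Throughout the paper,
$$
h=\max_nh_n,\qquad hK\le1/4 .
$$
Starting from $X_0=X(0)$, the scheme is
\begin{equation}\label{eq:scheme}
\begin{aligned}
X_{n+1/2}&=X_n+\sqrt2\,\big(W(t_n+h_n/2)-W(t_n)\big),\\
X_{n+1}&\sim\rho_{h_n}(\cdot\,|\,X_{n+1/2}).
\end{aligned}
\end{equation}
A step is one sweep of a Gibbs sampler for the density proportional to $\rho_\infty(x)e^{-|x-y|^2/(2h_n)}$, so it preserves $\rho_\infty$. For $\nabla V(x)=\Lambda x$ it reads
$$
X_{n+1}=(I_d+h_n\Lambda)^{-1}X_{n+1/2}+\sqrt{h_n}\,(I_d+h_n\Lambda)^{-1/2}\xi_n,\qquad \xi_n\sim\calN(0,I_d),
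$$
which is the linear part of Br\'ehier's modified Euler scheme \cite{Bre22}.

The following properties of the smoothed potentials are classical.

\begin{lemma}\label{lem:smooth}
Let $H>0$ and $HK\le1/2$. Then $V_H$ is smooth, its derivatives of order two and higher are bounded on $\R^d$ locally uniformly in $H$, and
\begin{equation}\label{eq:VH}
-2KI_d\preceq\nabla^2V_H\preceq H^{-1}I_d,\qquad
\partial_H\nabla V_H=\tfrac12\Delta\nabla V_H-\nabla^2V_H\nabla V_H .
\end{equation}
Moreover, $\nabla V_H\to\nabla V$ locally uniformly as $H\to0$.
\end{lemma}

\begin{proof}
We have $\nabla^2V_H(y)=H^{-1}I_d-H^{-2}\operatorname{Cov}\rho_H(\cdot\,|\,y)$, and the higher derivatives are multiples of the higher cumulants of $\rho_H(\cdot\,|\,y)$. This density is $(H^{-1}-K)$-strongly log-concave. Hence its centred moments are bounded uniformly in $y$, and its covariance is at most $H(1-HK)^{-1}I_d$ by the Brascamp--Lieb inequality. This gives the bounds. The identity follows from $\partial_Hp_H=\frac12\Delta p_H$. Finally, the convex functions $V_H+K|\cdot|^2$ converge pointwise to a differentiable limit, so their gradients converge locally uniformly \cite[Theorem 25.7]{Roc70}.
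\end{proof}

To compare \eqref{eq:scheme} with \eqref{eq:sde} pathwise, we generate its second stage from the unused half of the Brownian path. Define the sawtooth function
$$
\tau(t)=2\min(t-t_n,\,t_{n+1}-t),\qquad t_n\le t\le t_{n+1},
$$
so that $0\le\tau\le h$ and $\dot\tau=\pm2$. For $\lambda\in[0,1]$ consider
\begin{equation}\label{eq:interp}
dY^\lambda=-\big(1-\tfrac\lambda2\dot\tau(t)\big)\nabla V_{\lambda\tau(t)}(Y^\lambda)\,dt+\sqrt2\,dW,\qquad Y^\lambda(0)=X(0).
\end{equation}
By Lemma~\ref{lem:smooth}, the drift is continuous on each half step and one-sided Lipschitz. Thus \eqref{eq:interp} has a unique global solution for every continuous path $W$, and $Y^0=X$.

For $\lambda=1$ the drift vanishes on the first half of each step. On the second half it equals $2\nabla\log p_{\tau(t)}$, where $(\partial_t+\Delta)p_{\tau(t)}=0$. There $Y^1$ is a Doob transform of $\sqrt2W$, known as the F\"ollmer process \cite{Fol85,CCSW22}: its endpoint has law $\rho_{h_n}(\cdot\,|\,Y^1(t_n+h_n/2))$, and given the endpoint it is a Brownian bridge. Hence
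\begin{equation}\label{eq:real}
X_n=Y^1(t_n)
\end{equation}
is a realization of \eqref{eq:scheme}, and we use it from now on. The law of the sequence $(X_n)$ does not depend on this choice. Section~\ref{sec:path} shows how to approximate \eqref{eq:real} for a prescribed Brownian path.

\section{Mean-square error analysis}\label{sec:strong}

We show here that the scheme has strong order $1/2$, uniformly in the stiffness.

\begin{theorem}\label{thm:strong}
Assume \eqref{eq:ass}, and let $\Phi:\R^d\to\R^k$ be $1$-Lipschitz. On any grid,
\begin{align}
\max_{n\le N}\E\,|\Phi(X_n)-\Phi(X(t_n))|^2&\le\pi^2e^{8KT}\big(k/2+\calE\big)h,\label{eq:strong}\\
\E\max_{n\le N}|\Phi(X_n)-\Phi(X(t_n))|^2&\le\pi^2e^{8KT}\big(k/2+\calE+\log N\big)h.\label{eq:strongmax}
\end{align}
\end{theorem}

\begin{remark}
Taking $\Phi(x)=x$ gives the first bound in \eqref{eq:main}. For a scalar observable the dimension does not appear. The size $dh$ is attained by the scheme: if $\nabla V(x)=x/h$ and $\mu_0=\rho_\infty$, the coefficients of $X_0$ in $X_1$ and in $X(h)$ are $1/2$ and $e^{-1}$, so $\E|X_1-X(h)|^2\ge(1/2-e^{-1})^2dh$.
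\end{remark}

The proofs in this section and the next use a regularized version of \eqref{eq:interp}, started at equilibrium. Fix $\delta>0$ with $(h+\delta)K\le1/2$, and set
$$
H(t)=\delta+\lambda\tau(t),\qquad a=1-\tfrac12\dot H,\qquad\bar a=1+\tfrac12\dot H .
$$
Then
\begin{equation}\label{eq:a}
a+\bar a=2,\qquad a\bar a=1-\lambda^2,\qquad 1-\lambda\le a,\bar a\le2,\qquad\int_0^Ta\,dt=T.
\end{equation}
Let $X(0)\sim\rho_\infty$, let $\xi\sim\calN(0,I_d)$ be independent of $(X(0),W)$, and let $Y=Y^{\lambda,\delta}$ solve
\begin{equation}\label{eq:reg}
dY=-a\,\nabla V_{H}(Y)\,dt+\sqrt2\,dW,\qquad Y(0)=X(0)+\sqrt\delta\,\xi .
\end{equation}
For $e=Y^{\lambda,\delta}-Y^\lambda$, the lower bound in \eqref{eq:VH} gives
$$
\tfrac12\tfrac d{dt}|e|^2\le4K|e|^2+2|e|\,\big|\nabla V_{\delta+\lambda\tau}(Y^\lambda)-\nabla V_{\lambda\tau}(Y^\lambda)\big| .
$$
The path $Y^\lambda$ is bounded, so Lemma~\ref{lem:smooth} implies that
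\begin{equation}\label{eq:limit}
Y^{\lambda,\delta}\to Y^\lambda\quad\text{uniformly on }[0,T],\text{ almost surely, as }\delta\to0 .
\end{equation}
Along the solution of \eqref{eq:reg} we write
$$
g=\nabla V_H(Y),\qquad A=\nabla^2V_H(Y),\qquad B=A+4KI_d .
$$
By \eqref{eq:VH}, and because $2K\le1/H$,
\begin{equation}\label{eq:AB}
|A|\preceq B,\qquad A^2\preceq H^{-1}B .
\end{equation}
Let $J(t)$ be the Jacobian of the flow of \eqref{eq:reg} from time $t$ to time $T$. It solves $\dot J=aJA$ with $J(T)=I_d$, so it depends only on the path of $Y$ after time $t$.

\begin{lemma}\label{lem:key}
The variable $Y(t)$ has density $p_{H(t)}$. The reversed process $\bar Y(s)=Y(T-s)$ solves
\begin{equation}\label{eq:rev}
d\bar Y=-\bar a\,g\,ds+\sqrt2\,d\bar W,
\end{equation}
where $\bar W$ is a Wiener process in the filtration of $\bar Y$. Moreover,
\begin{equation}\label{eq:key}
\partial_\lambda Y(T)=\frac1{\sqrt2}\int_0^T\tau JA\;d\bar W(s).
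\end{equation}
In both formulas the coefficients are evaluated at $t=T-s$. Finally,
\begin{equation}\label{eq:JBJ}
\int_0^Ta\,JBJ^\top dt\preceq\tfrac12e^{8KT}I_d .
\end{equation}
\end{lemma}

\begin{proof}
Since $\nabla p_H=-p_H\nabla V_H$, we have
$$
\partial_tp_{H(t)}=(1-a)\Delta p_H=\Delta p_H+\nabla\cdot(a\,p_H\nabla V_H).
$$
This is the Fokker--Planck equation of \eqref{eq:reg}, whose drift is smooth and globally Lipschitz in space. Hence $Y(t)$ has density $p_{H(t)}$. Also $\E|g|^2\le d/\delta$, because $p_H$ is a convolution with a Gaussian of variance at least $\delta$. The time reversal theorem \cite{Fol85,HP86} therefore applies, and the reversed drift is $ag+2\nabla\log p_H(Y)=-\bar ag$.

The process $Y-\sqrt2W$ solves an ordinary differential equation that depends smoothly on $\lambda$. Put $g'=(\partial_H\nabla V_H)(Y)$. Then $Z=\partial_\lambda Y$ satisfies $Z(0)=0$ and
$$
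\dot Z=-aAZ+r,\qquad r=\tfrac12\dot\tau g-a\tau g',\qquad\text{so that}\qquad Z(T)=\int_0^TJr\,dt .
$$
We now apply It\^o's formula in the reversed time $s$, for which $J$ is adapted. By \eqref{eq:VH} we have $(\Delta\nabla V_H)(Y)=2g'+2Ag$. Using \eqref{eq:rev}, $2-\dot H=2a$ and $2-\bar a=a$, we find
$$
dg=\big(-\dot Hg'-\bar aAg+2g'+2Ag\big)ds+\sqrt2A\,d\bar W=\big(2ag'+aAg\big)ds+\sqrt2A\,d\bar W .
$$
In reversed time $dJ=-aJA\,ds$ and $d\tau=-\dot\tau\,ds$. The terms containing $Ag$ cancel, and
$$
d(\tau Jg)=J\big(2a\tau g'-\dot\tau g\big)ds+\sqrt2\,\tau JA\,d\bar W=-2Jr\,ds+\sqrt2\,\tau JA\,d\bar W .
$$
Since $\tau(0)=\tau(T)=0$, integration over $[0,T]$ gives \eqref{eq:key}.

For the last claim, set $\widetilde J(t)=\exp(-4K\int_t^Ta)\,J(t)$. Then $\frac d{dt}(\widetilde J\widetilde J^\top)=2a\widetilde JB\widetilde J^\top$ and $\widetilde J(T)=I_d$. Hence $\int_0^Ta\widetilde JB\widetilde J^\top dt\preceq\frac12I_d$, and \eqref{eq:JBJ} follows from \eqref{eq:a}.
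\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:strong}]
Let $0<\lambda<1$. By \eqref{eq:AB}, \eqref{eq:a}, \eqref{eq:JBJ} and $H\ge\lambda\tau$, the quadratic variation of the martingale in \eqref{eq:key} satisfies
$$
\frac12\int_0^T\tau^2JA^2J^\top dt\preceq\frac{h}{2\lambda(1-\lambda)}\int_0^Ta\,JBJ^\top dt\preceq\sigma_\lambda^2I_d,\qquad
\sigma_\lambda^2=\frac{he^{8KT}}{4\lambda(1-\lambda)} .
$$
Suppose first that $\Phi$ is smooth. The matrix $\Phi'(Y(T))$ is known at the start of the reversed time, and its norm is at most one. The exponential martingale inequality gives
$$
\E\exp\big(\theta\cdot\partial_\lambda[\Phi(Y(T))]\big)\le\exp\big(\sigma_\lambda^2|\theta|^2/2\big),\qquad\theta\in\R^k .
$$
The function $\sigma_\lambda$ is integrable, with $\sigma:=\int_0^1\sigma_\lambda\,d\lambda=\frac\pi2e^{4KT}\sqrt h$. We integrate in $\lambda$ and apply Jensen's inequality with the probability measure $\sigma_\lambda\,d\lambda/\sigma$. This yields
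\begin{equation}\label{eq:subg}
\E\exp(\theta\cdot D)\le\exp\big(\sigma^2|\theta|^2/2\big)
\end{equation}
for $D=\Phi(Y^{1,\delta}(T))-\Phi(Y^{0,\delta}(T))$. By \eqref{eq:limit} and Fatou's lemma, \eqref{eq:subg} also holds for $D_N=\Phi(X_N)-\Phi(X(T))$ when $\mu_0=\rho_\infty$, and then for every $1$-Lipschitz $\Phi$. Replacing $T$ by $t_n$ shows that it holds for each $D_n=\Phi(X_n)-\Phi(X(t_n))$. Averaging over $\theta\sim\calN(0,I_k/(2\sigma^2))$ gives
\begin{equation}\label{eq:expsq}
\E_{\rho_\infty}\exp\big(|D_n|^2/(4\sigma^2)\big)\le2^{k/2}.
\end{equation}
For a general $\mu_0$, the law of $(X(0),W)$ has entropy $\calE$ relative to its law in the stationary case. Thus $\E_{\mu_0}G\le\calE+\log\E_{\rho_\infty}e^G$ for every functional $G\ge0$. We take $G=|D_n|^2/(4\sigma^2)$ for \eqref{eq:strong}. For \eqref{eq:strongmax} we take the maximum over $n$ and bound $e^G$ by the sum of the $N$ exponentials.
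\end{proof}

The estimate \eqref{eq:expsq} survives any change of measure with finite entropy. This allows a non-stiff drift that is not a gradient.

\begin{theorem}\label{thm:drift}
Assume \eqref{eq:ass}, and let $b:\R^d\to\R^d$ be bounded and $\ell$-Lipschitz. Add $b(X)\,dt$ to \eqref{eq:sde}, and add $h_nb(X_n)$ to $X_{n+1/2}$ in \eqref{eq:scheme}. Then
$$
\max_{n\le N}\E|X_n-X(t_n)|^2\le C\big(d+\calE+T\|b\|_\infty^2\big)h,
$$
where $C$ depends only on $KT$ and $\ell T$.
\end{theorem}

\begin{proof}
The new scheme is $X_n=\widehat Y(t_n)$, where $\widehat Y$ solves \eqref{eq:interp} with $\lambda=1$ and the additional drift $(1+\dot\tau/2)b(X_n)$ on $[t_n,t_{n+1}]$. The solution $X$ solves the unperturbed equation driven by $\widetilde W=W+2^{-1/2}\int_0^\cdot b(X)\,dt$. Let $\widetilde Y$ solve \eqref{eq:interp} with $\lambda=1$, driven by $\widetilde W$. By Girsanov's theorem, the law of $(X(0),\widetilde W)$ has relative entropy at most $\calE'=\calE+T\|b\|_\infty^2/4$ with respect to the stationary law of $(X(0),W)$.

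For $\lambda=0$, equations \eqref{eq:reg} and \eqref{eq:rev} show that an increment of $Y$ over a time $u$ equals $2^{-1/2}$ times the difference of an increment of $W$ and an increment of $\bar W$. By the Cauchy--Schwarz inequality it satisfies \eqref{eq:subg} with $\sigma^2=2u$. The entropy argument above therefore gives, for $t\in[t_n,t_{n+1}]$,
\begin{equation}\label{eq:aux}
\E|\widetilde Y(t_n)-X(t_n)|^2+\E|X(t)-X(t_n)|^2\le C(d+\calE')h .
\end{equation}
Set $v=\frac12\tau\,b(X_n)$ and $e=\widehat Y-\widetilde Y-v$. The function $e$ is continuous, and
$$
\dot e=-(1-\dot\tau/2)\,\bar A(e+v)+b(X_n)-b(X(t)),
$$
where $\bar A$ is the mean of $\nabla^2V_\tau$ on the segment from $\widetilde Y$ to $\widehat Y$. With $\bar B=\bar A+4KI_d$ we have $|\bar A|\preceq\bar B\preceq(2/\tau)I_d$. Hence
$$
-e^\top\bar A(e+v)\le4K|e|^2+\tfrac14v^\top\bar Bv\le4K|e|^2+\tfrac h8\|b\|_\infty^2 .
$$
It follows that
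$$
\tfrac12\tfrac d{dt}|e|^2\le8K|e|^2+\tfrac h4\|b\|_\infty^2+\ell|e|\big(|e(t_n)|+|\widetilde Y(t_n)-X(t_n)|+|X(t_n)-X(t)|\big).
$$
We conclude with \eqref{eq:aux} and Gronwall's lemma, since $X_n=\widetilde Y(t_n)+e(t_n)$.
\end{proof}

\section{Weak convergence analysis}\label{sec:weak}

We return to \eqref{eq:sde}. The martingale in \eqref{eq:key} has mean zero, and this gains half an order in law. For test functions with no regularity we use the Chebyshev grid
\begin{equation}\label{eq:cheb}
t_n=\frac T2\Big(1-\cos\frac{n\pi}N\Big),\qquad n=0,\dots,N .
\end{equation}
It has $h\le\pi T/(2N)$, so $hK\le1/4$ holds whenever $N\ge2\pi KT$.

\begin{theorem}\label{thm:weak}
Assume \eqref{eq:ass} and $\calE<\infty$. On the grid \eqref{eq:cheb} with $N\ge2\pi KT$,
\begin{equation}\label{eq:tv}
\TV\big(X_N,X(T)\big)\le(1+16KT)\,\frac{\sqrt\calE}N .
\end{equation}
On any grid, and for every $1$-Lipschitz function $\phi:\R^d\to\R$,
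\begin{equation}\label{eq:lip}
\big|\E\big(\phi(X_N)-\phi(X(T))\big)\big|\le\frac\pi4\,e^{4KT}\sqrt{\calI+16K\calE}\;h .
\end{equation}
\end{theorem}

\begin{remark}
The order one is exact for this scheme. Take $d=1$, $V'(x)=x$, $T=1$ and $\mu_0=\calN(1,1)$. Then $X_N$ and $X(1)$ are Gaussian with variance one, and on any grid their means differ by $\prod_n(1+h_n)^{-1}-e^{-1}\ge1/(4eN)$.
\end{remark}

We work again with \eqref{eq:reg}. Let $\phi\in C_c^\infty(\R^d)$. Let $f>0$ be the sum of a positive constant and a function in $C_c^\infty(\R^d)$, normalized by $\int fp_\delta=1$. Define
$$
\phi_t(y)=\E[\phi(Y(T))\,|\,Y(t)=y],\qquad f_t(y)=\E[f(Y(0))\,|\,Y(t)=y].
$$
By \eqref{eq:reg} and \eqref{eq:rev}, these functions solve the Kolmogorov equations
\begin{equation}\label{eq:kolm}
\partial_t\phi_t+\Delta\phi_t-a\nabla V_H\cdot\nabla\phi_t=0,\qquad
\partial_tf_t=\Delta f_t-\bar a\nabla V_H\cdot\nabla f_t .
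\end{equation}
They are smooth in $y$ with bounded derivatives, and $f_t\ge\inf f>0$. Let $\langle\cdot\rangle$ denote integration against $f_tp_{H(t)}$, which is the density of $Y(t)$ when $Y(0)$ has density $fp_\delta$. With $u=\nabla\log f_t$, set
$$
D(t)=\langle|\nabla\phi_t|^2\rangle,\quad P(t)=\langle\nabla\phi_t^\top B\nabla\phi_t\rangle,\quad
F(t)=\langle|u|^2\rangle,\quad R(t)=\langle u^\top Bu\rangle .
$$

\begin{lemma}\label{lem:weak}
We have
\begin{equation}\label{eq:duhamel}
\partial_\lambda\E\big[f(Y(0))\phi(Y(T))\big]=\int_0^T\tau\,\langle\nabla\phi_t^\top Au\rangle\,dt,
\end{equation}
and, for almost every $t$,
\begin{equation}\label{eq:boch}
aP\le\tfrac12\dot D+8KD,\qquad\bar aR\le-\tfrac12\dot F+8KF .
\end{equation}
Moreover, $\int_0^TF\,dt\le\calE_\delta:=\int f\log f\,p_\delta$. If $0\le\phi\le1$, then $\int_0^TD\,dt\le1/8$.
\end{lemma}

\begin{proof}
By \eqref{eq:kolm}, the process $M_s=f_{T-s}(\bar Y(s))$ is a martingale with $dM=\sqrt2\,G\cdot d\bar W$, where $G_s=\nabla f_{T-s}(\bar Y(s))$. Its final value is $f(Y(0))$. The It\^o isometry and \eqref{eq:key} give
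$$
\E\big[f(Y(0))\,\nabla\phi(Y(T))\cdot\partial_\lambda Y(T)\big]=\int_0^T\tau\,\E\big[\nabla\phi(Y(T))^\top JA\,\nabla f_t(Y(t))\big]dt .
$$
Differentiating the flow shows that
\begin{equation}\label{eq:gradphi}
\nabla\phi_t(Y(t))=\E\big[J(t)^\top\nabla\phi(Y(T))\,|\,Y(t)\big],
\end{equation}
and \eqref{eq:duhamel} follows.

Next we differentiate \eqref{eq:kolm} in $y$. The forward process $\nabla\phi_t(Y(t))$ has drift $aA\nabla\phi_t$, and the reversed process $G$ has drift $\bar aAG$. Apply It\^o's formula to the convex functions $|\nabla\phi_t|^2$ and $|G|^2/M$, and drop the nonnegative second-order terms. This gives
$$
\dot D\ge2a\langle\nabla\phi_t^\top A\nabla\phi_t\rangle,\qquad-\dot F\ge2\bar a\langle u^\top Au\rangle .
$$
Since $B=A+4KI_d$ and $a,\bar a\le2$, we obtain \eqref{eq:boch}.

It\^o's formula for $M\log M$ gives $\int_0^TF\,dt=\calE_\delta-\E[M_0\log M_0]\le\calE_\delta$. Finally, let $Y(0)$ have density $fp_\delta$. Then $\phi_t(Y(t))$ is a martingale with expected quadratic variation $2\int_0^TD\,dt$. This is at most the variance of $\phi(Y(T))$, which is at most $1/4$ if $0\le\phi\le1$.
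\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:weak}]
Let $\Gamma(\lambda)$ denote the quantity in \eqref{eq:duhamel}. By \eqref{eq:AB} and \eqref{eq:a},
\begin{equation}\label{eq:cs}
|\Gamma(\lambda)|\le\frac1{\sqrt{1-\lambda^2}}\int_0^T\tau\sqrt{aP}\,\sqrt{\bar aR}\;dt .
\end{equation}

Consider first the grid \eqref{eq:cheb}, and put $\alpha=(2n+1)\pi/(2N)$ and $\beta=\pi/(2N)$. Then $h_n=T\sin\alpha\sin\beta$, and the midpoint $m$ of $[t_n,t_{n+1}]$ satisfies
$$
4m(T-m)=T^2(1-\cos^2\alpha\cos^2\beta)\ge T^2\sin^2\alpha .
$$
Hence $\tau(t)\le\frac\pi N\sqrt{t(T-t)}$ at the midpoints and at the grid points. By concavity of the right-hand side, this holds on all of $[0,T]$. Let $0\le\phi\le1$. Integrating \eqref{eq:boch} by parts and using Lemma~\ref{lem:weak}, we get
$$
\int_0^T(T-t)\,aP\,dt\le\frac{1+16KT}{16},\qquad\int_0^Tt\,\bar aR\,dt\le\frac{1+16KT}2\,\calE_\delta .
$$
We insert these bounds in \eqref{eq:cs} through the Cauchy--Schwarz inequality. Since $\int_0^1(1-\lambda^2)^{-1/2}d\lambda=\pi/2$,
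\begin{equation}\label{eq:tvdelta}
\big|\E\big[f(Y(0))\big(\phi(Y^{1,\delta}(T))-\phi(Y^{0,\delta}(T))\big)\big]\big|\le\frac{\pi^2}{8\sqrt2}\,(1+16KT)\frac{\sqrt{\calE_\delta}}N,
\end{equation}
and $\pi^2<8\sqrt2$.

Now take an arbitrary grid. By \eqref{eq:gradphi}, Jensen's inequality and the Markov property,
$$
P\le\E\big[f(Y(0))\,\nabla\phi(Y(T))^\top JBJ^\top\nabla\phi(Y(T))\big].
$$
Thus \eqref{eq:JBJ} gives $\int_0^TaP\,dt\le\frac12e^{8KT}\|\nabla\phi\|_\infty^2$, while \eqref{eq:boch} gives $\int_0^T\bar aR\,dt\le\frac12F(0)+8K\calE_\delta$. Using $\tau\le h$ in \eqref{eq:cs}, we bound the left-hand side of \eqref{eq:tvdelta} by
$$
\tfrac\pi4\,e^{4KT}\|\nabla\phi\|_\infty\sqrt{F(0)+16K\calE_\delta}\;h .
$$

It remains to remove the regularizations. First let $\delta\to0$, renormalizing $f$, and use \eqref{eq:limit} together with $p_\delta\to\rho_\infty$ in $L^1$. This proves both estimates for $\mu_0=f\rho_\infty$ and $\phi\in C_c^\infty$. A general density $d\mu_0/d\rho_\infty$ is an $L^1(\rho_\infty)$ limit of such functions $f$, with convergence of the entropy and, if it is finite, of the Fisher information. To see this, truncate, cut off and mollify its square root, and add a small constant to the square. The supremum over $\phi\in C_c^\infty$ with $0\le\phi\le1$ then gives \eqref{eq:tv}. A Lipschitz function is a pointwise limit of functions in $C_c^\infty$ whose Lipschitz constants converge to its own. Since $|X_N-X(T)|$ is integrable by Theorem~\ref{thm:strong}, dominated convergence gives \eqref{eq:lip}.
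\end{proof}

A deterministic initial value has infinite entropy. One additional conditional draw removes this difficulty at the price of a logarithm, and the stiffness still does not enter.

\begin{corollary}\label{cor:dirac}
Assume \eqref{eq:ass} with $K=0$, and let $X(0)=x$. Run the scheme on the grid \eqref{eq:cheb} from $X_0\sim\rho_\sigma(\cdot\,|\,x)$, where $\sigma=T/N^2$. Put
$$
m_2=\int|z-x|^2\rho_\infty(z)\,dz,\qquad
\calE_x=V(x)-\min V+\frac d2\Big(1+\log_+\frac{m_2}{d\sigma}\Big).
$$
Then
$$
\TV\big(X_N,X(T)\big)\le\frac{3\sqrt{\calE_x}}{2N},\qquad\max_{n\le N}\E|X_n-X(t_n)|^2\le\frac{49\,T\calE_x}N .
$$
\end{corollary}

\begin{proof}
Let $\calE$ be the relative entropy of the law of $X_0$. By the definition of $\rho_\sigma$,
$$
\calE+\frac{\E|X_0-x|^2}{2\sigma}=-\log\int e^{-V(z)-|z-x|^2/(2\sigma)}dz .
$$
Substitute $z=x+\theta(w-x)$ with $\theta\in(0,1]$. Convexity gives $V(z)\le V(w)+V(x)-\min V$. By Jensen's inequality, the right-hand side above is at most
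$$
V(x)-\min V+d\log(1/\theta)+\theta^2m_2/(2\sigma).
$$
For $\theta^2=\min(1,d\sigma/m_2)$ this is at most $\calE_x$. Hence $\calE\le\calE_x$ and $\E|X_0-x|^2\le2\sigma\calE_x$.

Two solutions of \eqref{eq:sde} started at $x$ and $x'$ and driven by the same noise stay within distance $|x-x'|$. They can be made to meet by time $T$ with an extra drift of size $|x-x'|/T$. By Girsanov's theorem and Pinsker's inequality, their laws at time $T$ are within $|x-x'|/\sqrt{8T}$ in total variation. We combine these two facts with \eqref{eq:tv} and \eqref{eq:strong}, using $h\le\pi T/(2N)$ and $d/2\le\calE_x$.
\end{proof}

\section{Explicit implementation and cost}\label{sec:cost}

\subsection{A square-root number of gradient evaluations}

The number of steps is now determined by the accuracy alone. The stiffness enters only through the cost of the second stage, as it does through the number of stages in a Chebyshev method. For that stage we use the main theorem of \cite{CCLZ26}, in the following form.

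\begin{quote}
Let $U\in C^2(\R^d)$ satisfy $0\prec\alpha I_d\preceq\nabla^2U\preceq\beta I_d$, let $\nu\propto e^{-U}$, and let $0<\gamma<1/4$. There is a randomized algorithm which, started from any law $\nu_0\le2\nu$, returns a point whose law is within $\gamma$ of $\nu$ in total variation. It uses $\Ot(d^{1/4}\sqrt{\beta/\alpha})$ evaluations of $\nabla U$ in expectation.
\end{quote}
The notation $\Ot$ hides powers of logarithms of the parameters.

\begin{theorem}\label{thm:cost}
Assume \eqref{eq:ass}, with $V\in C^2$ and $\nabla^2V\preceq LI_d$. Suppose that $\mu_0\le M\rho_\infty$ for a fixed constant $M\ge2$. Let $0<\varepsilon<1$ and $N=\lceil2(1+16KT)\sqrt{\log M}/\varepsilon\rceil$. From one sample of $\mu_0$, one can compute a point whose law is within $\varepsilon$ of that of $X(T)$ in total variation, using
$$
\Ot\big(d^{1/4}(N+\sqrt{NLT})\big)
$$
evaluations of $\nabla V$ in expectation. In the stiff regime $LT\ge(1+KT)/\varepsilon$, this number is
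\begin{equation}\label{eq:cost}
\Ot\Big(d^{1/4}\sqrt{LT(1+KT)/\varepsilon}\,\Big).
\end{equation}
\end{theorem}

\begin{proof}
Run \eqref{eq:scheme} on the grid \eqref{eq:cheb}. Perform the second stage with the above algorithm, started at $X_n$, with tolerance $\gamma=\varepsilon/(24MN^2)$. The target has condition number at most $\frac43(1+h_nL)$. Let $Q_n$ be the corresponding bound on the expected cost. Since $\sum_n\sqrt{1+h_nL}\le N+\sqrt{NLT}$, the sum $Q=\sum_nQ_n$ has the claimed size.

Let $\mu_n$ be the law of $X_n$ in the exact scheme. Invariance gives $\mu_n=Mv\rho_\infty$ for a function $0\le v\le1$. The joint law of $(X_{n+1/2},X_n)$ is then $Mv(x)\,\nu_y(dx)\,p_{h_n}(y)\,dy$, where $\nu_y=\rho_{h_n}(\cdot\,|\,y)$. Put $\bar v=\int v\,d\nu_y$ and write
$$
v\,\nu_y=(1+\bar v)\,\nu_y'-\nu_y,\qquad\nu'_y=\frac{1+v}{1+\bar v}\,\nu_y\le2\nu_y .
$$
The algorithm is a Markov kernel, and it is $\gamma$-accurate from both $\nu_y$ and $\nu_y'$. By linearity, one implemented step from $\mu_n$ produces a law within $3M\gamma$ of $\mu_{n+1}$. Its expected cost is at most $MQ_n$. Markov kernels contract the total variation distance, so each implemented iterate is within $3MN\gamma$ of the corresponding $\mu_n$.

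Stop the whole computation, with an arbitrary output, if the count reaches $Q_*=8MQ/\varepsilon$. The expected cost is then at most $MQ+3MN^2\gamma Q_*=2MQ$. By Markov's inequality, the computation is stopped with probability at most $\varepsilon/4$. Since $\calE\le\log M$, the error \eqref{eq:tv} is at most $\varepsilon/2$. The total error is at most $\varepsilon/2+3MN\gamma+\varepsilon/4\le\varepsilon$.
\end{proof}

\begin{remark}
The square-root gain requires a lower bound on the Hessian that is much better than $-L$. Zhou and Suzuki \cite{ZS26} construct potentials with $L$-Lipschitz gradient and log-Sobolev constant $\alpha$, in dimension of order $\log^2(L/\alpha)$, for which sampling to accuracy $1/10$ needs $\Omega(L/\alpha)$ queries even from a law $\mu_0\le4\rho_\infty$. Simulating \eqref{eq:sde} up to time $T=C/\alpha$ produces such a sample. So for $K=L$ and a small fixed $\varepsilon$, every method needs $\Omega(LT)$ evaluations, and Theorem~\ref{thm:cost} is sharp up to logarithms in that case. For $K=0$, the exponent $1/2$ is the optimal one for sampling Gaussian measures in high dimension \cite{CDLLN24}. We do not claim that the factor $d^{1/4}\varepsilon^{-1/2}$ in \eqref{eq:cost} is optimal.
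\end{remark}

\begin{remark}\label{rem:samplers}
Any other strongly log-concave sampler can be used in the second stage. Samplers with a square-root cost that need no warm start are known, with $d$ in place of $d^{1/4}$; see \cite[Table 1]{ZS26}. They apply in the setting of Corollary~\ref{cor:dirac}. General log-concave samplers \cite{LV06} use values of $V$ and make the cost polylogarithmic in $L$, at the price of a higher power of $d$.
\end{remark}

\subsection{Following a prescribed Brownian path}\label{sec:path}

A conditional sampler reproduces the law of \eqref{eq:real}, but not its dependence on $W$. This dependence can be recovered by subdividing the second stage. Fix $\theta\in(0,1/2]$, and let $m$ be the least integer with $(1-\theta)^m\le\theta/N$. In step $n$, put $H_j=(1-\theta)^jh_n$. Let $\beta_j\sim\calN(0,\theta H_jI_d)$ be the increment of $\sqrt2W$ over the interval on which $\tau$ decreases from $H_j$ to $H_{j+1}$. Starting from the result $y_0$ of the first stage, compute
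\begin{equation}\label{eq:sub}
z_j\sim\rho_{H_j}(\cdot\,|\,y_j),\qquad y_{j+1}=(1-\theta)y_j+\theta z_j+\sqrt{1-\theta}\,\beta_j,
\end{equation}
where each draw uses fresh randomness independent of $W$. The step returns $\widehat X_{n+1}=z_m$.

\begin{theorem}\label{thm:path}
Assume \eqref{eq:ass} with $K=0$, and let $\widehat X_0=X_0$. Then $(\widehat X_n)$ has the same law as $(X_n)$, and $\E|\widehat X_n-X_n|^2\le50\,\theta dT$ for all $n\le N$.
\end{theorem}

For $N\ge2$ equal steps and $\theta=1/N$, Theorem~\ref{thm:strong} gives $\E|\widehat X_n-X(t_n)|^2\le C(d+\calE)T/N$ with a universal constant $C$. This takes $\mathcal O(N^2\log N)$ conditional draws, each with condition number at most $1+hL$. With a sampler from Remark~\ref{rem:samplers}, the cost of pathwise approximation thus also grows at most like $\sqrt L$, up to logarithms.

\begin{proof}
Given its endpoint, the F\"ollmer process is a Brownian bridge. So \eqref{eq:sub} reproduces its transition probabilities, which proves the first claim.

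Consider one substep and condition on the past. Let $y'(s)$, $0\le s\le\theta H_j$, be the F\"ollmer process started at $y_j$ and driven by the given path. In this time variable its drift is $-\nabla V_{H_j-s}$. The difference $\zeta=y_{j+1}-y'(\theta H_j)$ has mean zero, and it is the centred version of
$$
\theta z_j-(1-\sqrt{1-\theta})\,\beta_j+\int_0^{\theta H_j}\nabla V_{H_j-s}(y'(s))\,ds .
$$
The total variance of $z_j$ is at most $H_jd$. By the bridge representation, that of $y'(s)$ is at most $sd$. Since $\nabla V_{H_j-s}$ is $(2/H_j)$-Lipschitz, we obtain $\E|\zeta|^2\le16\theta^2H_jd$.

Let $e$ and $e'$ be the values of $y'-Y^1$ at the start and at the end of the substep. Let $w(s)$ be the difference of the gradients along these two processes, so that $e-e'=\int w\,ds$. The function $V_H$ is convex with a $(1/H)$-Lipschitz gradient, so this gradient is cocoercive. Hence
$$
|e|^2-|e'|^2\ge2H_{j+1}\int|w|^2ds\ge|e-e'|^2 .
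$$
Since $\E[e\cdot\zeta]=0$, it follows that
$$
\E|e'+\zeta|^2\le\E|e'|^2+\E|e-e'|^2+2\E|\zeta|^2\le\E|e|^2+32\theta^2H_jd .
$$
The last term sums to at most $32\theta dT$ over all substeps of all steps. The first stages do not change the error. The final draw $z_m$ has the same law as the endpoint of the F\"ollmer process started at $y_m$, whose flow is nonexpansive. This draw therefore increases the $L^2$ error by at most $\sqrt{2H_md}\le\sqrt{2\theta h_nd/N}$, and these terms sum to at most $\sqrt{2\theta dT}$. The $L^2$ error is thus at most $(\sqrt{32}+\sqrt2)\sqrt{\theta dT}$.
\end{proof}

\section{Examples}\label{sec:examples}

We close with three classes of problems to which the theorems apply directly.

\subsection{Nonlinear slow--fast systems}

Let $V(x)=U(x_1,\omega x_2)$ up to a constant, where $x_1$ and $x_2$ are vectors, $U\in C^2$ and $e^{-U}$ is integrable. Suppose that $U$ has a bounded Hessian and is uniformly convex in its second argument. Then $U+\frac K2|x_1|^2$ is convex for some $K$, so \eqref{eq:ass} holds with $K$ independent of $\omega$, while $L$ is of order $\omega^2$. For $\mu_0=f(x_1)\rho_\infty$, the quantities $\calE$ and $\calI$ do not depend on $\omega$ either. The scheme is therefore uniformly accurate on the problem of Section~\ref{sec:method} for which implicit Euler fails. For bounded $f$, its cost grows like $\omega$, up to logarithms, instead of $\omega^2$. The method does not need to know which variables are fast, and the same bounds hold with any number of intermediate scales.

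\subsection{Penalized constraints}

Let $V=U+\omega^2\operatorname{dist}(\cdot,\mathcal D)^2$ up to a constant, with $U$ as in \eqref{eq:ass} and $\mathcal D$ a closed convex set. This is the usual approximation of a diffusion reflected in $\mathcal D$. The constant $K$ is that of $U$. The constants in Theorems~\ref{thm:strong} and~\ref{thm:weak} depend neither on $\omega$ nor on the shape of $\mathcal D$, which may be arbitrarily thin or have corners.

\subsection{Stochastic Allen--Cahn equation with space-time white noise}

Discretize $\partial_tu=\partial_x^2u+u-u^3+\sqrt2\,\dot W$ on an interval by finite differences with mesh size $\Delta x$. In the variables $X_i=\sqrt{\Delta x}\,u_i$ we obtain \eqref{eq:sde} with
$$
V=\Delta x\sum_i\Big(\frac{(u_{i+1}-u_i)^2}{2\Delta x^2}+\frac{(1-u_i^2)^2}4\Big)+\text{const}.
$$
Here $K=1$, and the drift is not globally Lipschitz. Start from the Gibbs measure conditioned on an event of probability $q$, for instance one of the two metastable states, so that $\calE=\log(1/q)$. For $N\ge2\pi T$, Theorem~\ref{thm:weak} gives
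$$
\TV\big(X_N,X(T)\big)\le(1+16T)\,\frac{\sqrt{\log(1/q)}}N
$$
for every $\Delta x$. The scheme thus has order one in time for all bounded measurable functionals of the solution at time $T$, uniformly in the mesh and in spite of the roughness of the noise.

\end{document}
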